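\documentclass[reqno,11pt]{amsart}
\usepackage[a4paper,left=3cm,right=3cm,top=4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\K}{\mathbb K}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\spr}{spr}

\title[Critical exponents of discrete differential equations]{The critical exponents of positive systems of discrete differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Positive systems of discrete differential equations count planar maps, lattice paths and many related objects. We determine their possible asymptotics for any number of equations and any order, without connectivity assumptions. On residue classes the coefficients behave like $c\,n^{-1-\alpha}\rho^{-n}$, where $\alpha$ is $3/2$, a number $(3/4)^a(2/3)^b$ with $a\ge1$ and $b\ge0$, or a negative element of $\Z[1/6]$. All these values occur. As an application, Gessel excursions and critical Ising triangulations admit no positive description with one catalytic variable.
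\end{abstract}

\maketitle

\section{Introduction}

The discrete derivative of a power series $F(z,u)$ is $\Delta F=(F(z,u)-F(z,0))/u$. A \emph{positive system of discrete differential equations} (DDEs), also called a positive catalytic system, has the form
\begin{equation}\label{eq:dde}
F_i=P_i(z,u)+z\,Q_i\big(z,u,(\Delta^lF_j)_{1\le j\le m,\ 0\le l\le k}\big)\qquad(1\le i\le m),
\end{equation}
where $P_i$ and $Q_i$ are polynomials with non-negative real coefficients. Such systems arise when a recursive decomposition has to remember one non-negative integer, for instance the root face degree of a map or the height of a path. Their solutions are algebraic \cite{BMJ,NY,Pop}. Hence the polynomial factor in the asymptotics of the coefficients is $n^{-1-\alpha}$ for some rational \emph{critical exponent} $\alpha$, and the basic question is which exponents positivity allows.

Without the variable $u$ the answer is known. Strongly connected non-linear systems have $\alpha=1/2$ by the Drmota--Lalley--Woods theorem \cite{Dr,FS}. For arbitrary positive systems, Banderier and Drmota \cite{BD15} showed that the exponents are the numbers $2^{-j}$, $j\ge1$, and the negative dyadic rationals.

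For a single non-linear DDE, under connectivity assumptions, the universal exponent is $3/2$. This was proved by Drmota, Noy and Yu \cite{DNY} for order one, by Drmota and Hainzl \cite{DH23} for order two under an additional condition, and by Contat and Curien \cite{CC} for every order. Drmota and Hainzl \cite{DH26} showed that the exponent of a strongly connected first order equation survives certain perturbations of higher order. Banderier and Drmota \cite{BD26} recently treated linear systems by relating them to positive systems without a catalytic variable.

In this work we answer the question for all systems \eqref{eq:dde}. Put
\[
\Theta=\Big\{\big(\tfrac34\big)^a\big(\tfrac23\big)^b:\ a\ge1,\ b\ge0\Big\},\qquad
\mathcal E=\big\{\tfrac32\big\}\cup\Theta\cup\Big\{-\frac{a}{6^b}:\ a\ge1,\ b\ge0\Big\},
\]
where $a$ and $b$ are integers. We prove that the set of critical exponents is exactly $\mathcal E$. Thus the dyadic law fails in the presence of a catalytic variable, but $3$ is the only new prime in the denominators. Moreover, no positive system produces a smaller factor than the $n^{-5/2}$ of maps, and the only factors between that one and the $n^{-3/2}$ of trees are $n^{-7/4}$ and $n^{-25/16}$.

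The proof views the linearised system as a random walk, an idea we take from \cite{CC}, although we do not use the results of that paper. We combine it with the matrix-geometric method of queueing theory \cite{Neuts}, the kernel roots of \cite{BMJ}, and an induction over strongly connected components as in \cite{BD15}.

In Section~\ref{sec:main} we state the classification, explain the exponent $1/3$ on an example, and give the general proof. In Section~\ref{sec:conv} we construct a system for every exponent in $\mathcal E$ and apply the classification to some known models. We close with open problems.

\section{Positive systems of discrete differential equations}\label{sec:main}

The system \eqref{eq:dde} has a unique solution, and its components lie in $\R_{\ge0}[u][[z]]$.

\begin{theorem}\label{thm:main}
Let $F_1,\dots,F_m$ solve a positive system \eqref{eq:dde}. Let $f(z)=\sum f_nz^n$ be one of the series $[u^p]F_i(z,u)$ with $p\ge0$, or $F_i(z,v)$ with $v>0$. Then there is $d\ge1$ such that, on each residue class modulo $d$, either $f_n=0$ for all large $n$ or
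\[
f_n\sim c\,n^{-1-\alpha}\rho^{-n}\qquad\text{with}\quad \alpha\in\mathcal E .
\]
The constants $c,\rho>0$ and $\alpha$ may depend on the class.
\end{theorem}

We first look at a small system in which a new exponent appears.

\begin{example}\label{ex:third}
Consider
\begin{align*}
M&=1+z(1+u)^2M^2+z(1+u)(M+\Delta M),\\
Y&=3z(1+Y)^2,\\
G&=u+z(1+u)^2MY\,\Delta G .
\end{align*}
The first line is Tutte's equation for planar maps. With $\eps=1-12z$ we have $M(z,0)=(18z-1+\eps^{3/2})/(54z^2)$ and $Y=1-2\eps^{1/2}+O(\eps)$. The series $A=z(1+u)^2M$ equals $(u-z(1+u)^2\pm\sqrt D)/(2u)$, where
\[
D=\big(u-z(1+u)^2\big)^2-4zu(1+u)^2\big(u-z(1+u)M(z,0)\big).
\]
One finds $D(\frac1{12},u)=(1-5u)^3(3+u)/432$ and $D(z,\frac15)=O(\eps^{3/2})$. Since $A$ has non-negative coefficients, it follows that
\[
A\big(z,\tfrac15-x\big)=\tfrac15-x+\tfrac{25}{6\sqrt3}\,x^{3/2}+O\big(x^2+\eps^{3/4}\big)\qquad(x,\eps\downarrow0).
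\]
By the kernel method, $G(z,0)$ is the solution $\lambda(z)$ of $\lambda=A(z,\lambda)Y$, which increases to $\frac15$ as $z\uparrow\frac1{12}$. For $x=\frac15-\lambda$ this equation gives $\frac{25}{6\sqrt3}x^{3/2}\sim\frac25\eps^{1/2}$. Therefore
\[
G(z,0)=\frac15-\frac{6\sqrt[3]2}{25}\,(1-12z)^{1/3}+o\big((1-12z)^{1/3}\big).
\]
\end{example}

Two effects are visible here. The maps have exponent $3/4$ at their critical boundary weight. A kernel root that meets their $3/2$-singularity tangentially multiplies an exponent by $2/3$, as in the enumeration of trees with a $3/2$-stable offspring law. The general proof shows that these effects and ordinary square roots account for everything. It is an induction over the components of the system, and we begin by setting up the induction hypothesis.

\medskip

Let $\mathcal S$ be the set of algebraic series in $\R_{\ge0}[u][[z]]$. A point $(\rho,v)\in(0,\infty)^2$ is \emph{admissible} for $F\in\mathcal S$ if $F$ converges for $|z|<\rho$, $|u|<v$. By Eisenstein's theorem the degree of $[z^n]F$ in $u$ is $O(n)$. Hence, for each $z<\rho$, the series $F(z,\cdot)$ then converges beyond $v$. We write $\eps=1-z/\rho$. The symbols $\lesssim$ and $\asymp$ denote bounds up to positive constants as the point is approached from below.

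The \emph{exponent} $e(f)$ of a Puiseux series in $\eps$ is the smallest power occurring in it that is not a non-negative integer, and $\infty$ if there is none. For a vector or matrix we take the minimum over the entries. If $f=\sum f_nz^n$ is algebraic, has non-negative coefficients and converges for $|z|<\rho$, then
\begin{equation}\label{eq:moment}
e(f)=\sup\Big\{\gamma:\ \sum_{n\ge1} n^\gamma f_n\rho^n<\infty\Big\},
\end{equation}
as one sees by integrating a high derivative of $f$ against a power of $\eps$. If moreover $f$ is not constant and $f(\rho)<\infty$, then $f(\rho)-f(z)\asymp\eps^{1\wedge e(f)}$, where $\wedge$ denotes the minimum.

For $F\in\mathcal S$ with $F(\rho,v)<\infty$, let $\beta(F)$ be the exponent of $u\mapsto F(\rho,u)$ at $v$, and put
\[
\theta(F)=e\big(F(\cdot,v)\big),\qquad \theta'(F)=e\big((F+F_u)(\cdot,v)\big).
\]
We say that $F$ \emph{dominates} $G$ if $F\ge cz^au^bG$ coefficientwise for some $c>0$ and $a,b\in\Z$. By \eqref{eq:moment}, each exponent of $F$ is then at most the corresponding exponent of $G$.

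Let $\K$ be the field of convergent real Puiseux series in $\eps$ all of whose powers lie in $\Z[1/6]$. It is closed under square roots of non-negative elements and under analytic functions of bounded elements.

\begin{definition}
A series $F\in\mathcal S$ is \emph{good} if the following holds at every admissible point.
\begin{enumerate}
\item[(G1)] If $|\omega|=1$, $|\zeta|\le1$ and $F$ has no analytic continuation to $(\rho\omega,v\zeta)$, then $\omega^a\zeta^b=1$ for some integers $a\ge1$, $b\ge0$.
\item[(G2)] If $u(z)\in\K$, $u(z)\le v$ and $u(z)\to v$, then $F(z,u(z))\in\K$.
\item[(G3)] If $F(\rho,v)<\infty$, then one of the following holds:
\begin{itemize}
\item $\beta=\infty$ and $\theta\in\Theta\cup\{\frac32,\infty\}$;
\item $\beta=\frac32$ and $\theta,\theta'\in\Theta$;
\item $\beta\in\{\frac12,\frac14,\frac18,\dots\}$ and $\theta\in\Theta$.
\end{itemize}
\end{enumerate}
It is \emph{very good} if all its coefficients $[u^r]F$ and all its \emph{sections} $\sum_p([u^{r+dp}]F)\,u^p$, with $r\ge0$ and $d\ge1$, are good.
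\end{definition}

Note that $\Delta^rF$ is a section. Note also that $\Theta$ contains $\frac34$ and $\frac12$, and is closed under multiplication by $\frac34$, $\frac23$ and $\frac12$. We write $\ell^1_w$ for the Banach algebra of series $\sum c_pu^p$ with $\sum|c_p|w^p<\infty$.

\begin{lemma}\label{lem:int}
Let $(\rho,v)$ be admissible for $F\in\mathcal S$ and let $0<w<v$. Then $F$ has a convergent Puiseux expansion in $\eps$ with coefficients in $\ell^1_w$. Its exponent equals both $e(F(\cdot,w))$ and $\min_pe([u^p]F)$, and so does not depend on $w$. If $F$ is good, all its powers lie in $\Z[1/6]$.
\end{lemma}

\begin{proof}
Write the product of the discriminant and the leading coefficient of the minimal polynomial of $F$ as $\eps^jD(z,u)$ with $D(\rho,\cdot)\not\equiv0$. Choose a closed annulus in $w<|u|<v$ on which $D(\rho,\cdot)$ has no zero. Over the product of this annulus and a small punctured disc around $\eps=0$ the algebraic function is unramified, and our branch is single-valued in $u$. So it is meromorphic in $\eps^{1/N}$ for some $N$. Its Laurent coefficients of negative index in $u$ vanish for $\eps>0$, hence identically. This gives the expansion $\sum_\gamma\eps^\gamma\phi_\gamma(u)$. The other claims follow because each non-zero $\phi_\gamma$ has isolated zeros and $e(F(\cdot,w))$ is monotone in $w$.
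\end{proof}

We call this common value the \emph{interior exponent}. In particular $\theta'=\theta$ whenever $\beta=\infty$.

The following situation will occur often. Suppose that $F(\rho,v)<\infty$ and that $F$ dominates finitely many good series $B_\nu$. Suppose that near $(\rho,v)$ it is an analytic function of $u$, of the values $B_\nu(z,u)$, and of some bounded Puiseux series in $\eps$, possibly Banach-valued, with powers in $\Z[1/6]$ and exponent at least $\min\theta(B_\nu)$. Then we call $F$ \emph{regular} at $(\rho,v)$. In this case (G2) is clear. Moreover $\beta(F)$, $\theta(F)$ and, if $\beta(F)>1$, also $\theta'(F)$ are the minima of the corresponding exponents of the $B_\nu$: analyticity gives one inequality and domination the other. So (G3) holds too.

It follows that sums and products of good series are good, and clearly $F(z,u^d)$ is good with $F$. The same holds for very good series, because $\Delta(FG)=G\,\Delta F+F(z,0)\,\Delta G$ and because the sections of a product with $r<d$ are positive polynomials in $u$ and the sections of the factors.

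It is convenient to work with a more flexible form of \eqref{eq:dde}.

\begin{definition}
A \emph{system of order $k$} is an identity
\begin{equation}\label{eq:sys}
F=\Delta^k\Psi(z,u,F),\qquad F\in\R_{\ge0}[u][[z]]^m,
\end{equation}
where the components of $\Psi(z,u,y)$ are polynomials in $y$ with coefficients in $\mathcal S$, and the Jacobian $A(z,u)=\Psi_y(z,u,F)$ is nilpotent at $z=0$. We denote the non-zero coefficients by $B_\nu$. A system of order $0$ in which $u$ does not occur is called \emph{finite}.
\end{definition}

Taking the $\Delta^lF_j$ as additional unknowns brings \eqref{eq:dde} into this form. By nilpotency, $F$ is the only formal solution of \eqref{eq:sys} with the given value at $z=0$. Popescu's nested approximation theorem \cite{Pop} says that polynomial equations with algebraic coefficients, in unknown power series some of which may depend on $z$ only, have an algebraic solution if they have a formal one. Hence $F\in\mathcal S^m$.

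We write $\spr$ for the spectral radius and use Wielandt's theorem: if $N\ge0$ is irreducible, $|N'|\le N$ entrywise, and $N'$ has an eigenvalue $\xi\spr N$ with $|\xi|=1$, then $N'=\xi UNU^{-1}$ for a diagonal unitary $U$. We also need the local step of the Drmota--Lalley--Woods theorem.\begin{lemma}\label{lem:fold}
Let $\Xi(y,\mathbf a)$ be real analytic near a solution $(y_0,\mathbf a_0)$ of $y=\Xi(y,\mathbf a)$. Suppose that at this point $\Xi_y$ is non-negative and irreducible, with spectral radius $1$ and left and right Perron vectors $\ell,r$, and that $\ell\,\Xi_{yy}[r,r]>0$. Then the nearby solutions are
\[
y=Y(\mathbf a,s),\qquad s^2=D(\mathbf a),
\]
with $Y$ and $D$ analytic. At the base point, $D=0$, $Y_s$ is a positive multiple of $r$, and $dD$ is a negative multiple of $\ell\,\Xi_{\mathbf a}$. At a nearby solution, the eigenvalue of $\Xi_y$ near $1$ has distance $\asymp|s|$ from $1$.
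\end{lemma}

\begin{proof}
Proper principal submatrices of $\Xi_y$ have spectral radius less than $1$, so we can eliminate $y_2,\dots,y_m$. The remaining equation has a zero of order exactly two in $y_1$. Apply the Weierstrass preparation theorem and complete the square. On solutions, $\det(I-\Xi_y)$ is a unit times the $y_1$-derivative of this equation, hence a unit times $s$.
\end{proof}

\begin{lemma}\label{lem:zero}
The solution of a system of order $0$ with good coefficients is good.
\end{lemma}

\begin{proof}
We delete the unknowns that vanish and treat the strongly connected components of $A$ one after the other. So assume that $A$ is irreducible. Each $F_i$ then dominates all $F_j$ and all $B_\nu$. Some $B_\nu$ depends on $z$, because $A$ does.

Fix an admissible point. From $F_z=\sum_nA^n\Psi_z$ we get $\spr A(z,v)<1$ for $z<\rho$. Hence $A(\rho,v)$ is finite and has spectral radius at most $1$. If $\Psi$ is non-linear, an entry of $A$ dominates the $F_i$, so $F(\rho,v)<\infty$. If $\Psi$ is linear, then $F=(I-A)^{-1}\Psi(z,u,0)$.

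Suppose that $A(\rho\omega,v\zeta)$ has the eigenvalue $1$. By Wielandt's theorem, the product of the entries of $A$ along a cycle takes the same value at $(\rho\omega,v\zeta)$ as at $(\rho,v)$. So $\omega^a\zeta^b=1$ for each of its monomials $z^au^b$, and $a\ge1$ by nilpotency. Thus (G1) follows from the implicit function theorem, or from the explicit formula in the linear case.

That formula also gives (G2) in the linear case, where $F(\rho,v)<\infty$ forces $\spr A(\rho,v)<1$. Whenever $F(\rho,v)<\infty$ and $\spr A(\rho,v)<1$, the series are regular. There remains the non-linear case with spectral radius $1$. Lemma~\ref{lem:fold}, with the values of the $B_\nu$ as parameters, gives (G2) and
\[
F_i(\rho,v)-F_i(z,u)\asymp\Big(\sum_\nu\big(B_\nu(\rho,v)-B_\nu(z,u)\big)\Big)^{1/2}.
\]
Hence $\theta(F_i)=\frac12(1\wedge\theta(B))\in\Theta$, and $\beta(F_i)=\frac12(1\wedge\beta(B))$ unless $u$ does not occur.
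\end{proof}

The next lemma describes the substitution of a matrix for the catalytic variable.

\begin{lemma}\label{lem:subst}
Let $R(z)$ be a square matrix of non-zero good series, with $R(0)$ nilpotent, and let $B$ be a vector of very good series. Then the components of
\[
G=\sum_{n\ge0}R^{n+1}\Delta^nB
\]
and of $G(z,0)$ are good.
\end{lemma}

\begin{proof}
If $B$ is a polynomial in $u$, the sum is finite, so assume it is not. Let $(\rho,v)$ be admissible for $G_i$. We treat $G_i(z,0)$ at the same time by allowing $u=v=0$. The series $G_i$ dominates the entries of $R$ and $B$, and $G_i(z,0)$ dominates the entries of $R$ and of each $[u^p]B$.

Put $\lambda(z)=\spr R(z)$. The entries of $R^n$ have order $\lambda^n$, so $B(z,\lambda(z))<\infty$ for $z<\rho$. An algebraic series which is not a polynomial has finite radius of convergence. Hence $\lambda$ is bounded, $R(\rho)$ is finite, and $(\rho,\lambda_*)$ is admissible for $B$, where $\lambda_*=\lambda(\rho)$. By the functional calculus,
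\begin{equation}\label{eq:contour}
G=\frac1{2\pi i}\oint R\,(sI-R)^{-1}\,\frac{uB(z,u)-sB(z,s)}{u-s}\,ds,
\end{equation}
where the contour surrounds the spectrum of $R(z)$.

For (G1) we may assume that $\omega$ is not a root of unity. Then $R$ is analytic at $\rho\omega$, and it suffices to show that $B$ is analytic at $(\rho\omega,\mu)$ for each eigenvalue $\mu$ of $R(\rho\omega)$. For $|\mu|<\lambda_*$ this is (G1) for $B$. If $|\mu|=\lambda_*$, Wielandt's theorem gives $\mu=\lambda_*\omega^c$, where $z^c$ occurs in $R_{11}$. Since $\omega^{a+bc}\ne1$, (G1) applies again.

For (G2), split \eqref{eq:contour} into the residue at the simple eigenvalue $\lambda(z)\in\K$ and the integral over a circle $|s|=w$, with $w\neq v$ slightly smaller than $\lambda_*$. By Lemma~\ref{lem:int} both parts lie in $\K$ if $u(z)\ne\lambda(z)$. If $u(z)=\lambda(z)$, we use that $G(z,\lambda)-G(z,\lambda-\eps^N)=O(\eps^{N-C})$ for all $N$, with $C$ fixed.

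For (G3), let $G_i(\rho,v)<\infty$. If $v>\lambda_*$, or if $B(\rho,\cdot)$ is analytic at $\lambda_*$, we can integrate in \eqref{eq:contour} over a fixed circle slightly outside $|s|=\lambda_*$. Then $G_i$ is regular by Lemma~\ref{lem:int}.

Now let $v\le\lambda_*$ and $\beta(B)<\infty$, where the exponents of $B$ are taken at $(\rho,\lambda_*)$. Then $\theta(B)\in\Theta$. Put $x_1=\|R(\rho)-R(z)\|\asymp\eps^{1\wedge e(R)}$ and $x=v-u$. Entrywise we have $R(z)\ge(1-Cx_1)R(\rho)$ and $R(z)^3\le(1-cx_1)R(\rho)^3$. Writing $b_{j,p}$ for the sum of the components of $[z^ju^p]B$, we obtain
\[
G_i(\rho,v)-G_i(z,u)\asymp\sum_{j,p}b_{j,p}\,\rho^j\sum_{n+l=p}\lambda_*^nv^l\,\big(1\wedge(j\eps+(n+1)x_1+lx)\big).
\]
If $v<\lambda_*$, then $\beta(G_i)=\infty$, and for $x=0$ the right-hand side is
\begin{equation}\label{eq:substexp}
\asymp\eps^{\theta(B)}+x_1^{1\wedge\beta(B)} .
\end{equation}
So $\theta(G_i)\in\Theta$. If $v=\lambda_*$, finiteness of $G_i$ means that $B_u(\rho,v)<\infty$, so $\beta(B)=\frac32$. The right-hand side is then $\asymp\eps^{\theta'(B)}+x_1^{1/2}+x^{1/2}$. Thus $\beta(G_i)=\frac12$ and $\theta(G_i)\in\Theta$.
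\end{proof}

We now introduce the random walk. To a system \eqref{eq:sys} we attach the graph $\Gamma$ whose vertices, called \emph{states}, are the pairs $(i,p)$ of a \emph{type} $i\le m$ and a \emph{level} $p\in\Z$. Put $A_n=[u^n]A$. There is an edge $(i,p)\to(j,p+k-n)$ of weight $(A_n)_{ij}$ whenever this series is non-zero. The restriction $\Gamma_+$ to the levels $p\ge0$ is the dependency graph of the coefficients $[u^p]F_i$. Its weighted adjacency operator is $LG=\Delta^k(AG)$.

Let $k=1$. Let $R_{ij}(z)$ be the total weight of the paths from $(i,0)$ to $(j,1)$ that stay at levels $\ge1$ after the start. Decomposing at the last visits to the levels gives $R=\sum_nR^nA_n$, and $R$ is the increasing limit of the iterates of this equation started from $0$. Put $H=\sum_nR^n\Delta^{n+1}A$. Then $[u^p]H$ counts the paths from level $0$ to level $-p$ whose intermediate levels are positive. A direct computation gives $(uI-R)H=A-R$, that is, the Wiener--Hopf factorisations
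\begin{equation}\label{eq:WH}
uI-A=(uI-R)(I-H),\qquad I-L=(I-R\Delta)(I-H).
\end{equation}
The matrix $(I-H)^{-1}$ solves $G=I+LG$, so $H$ and $R$ are algebraic. We put
\[
J=A/u,\qquad\sigma(z,u)=\spr J(z,u),\qquad\lambda(z)=\spr R(z).
\]

Suppose that $\Gamma$ is strongly connected. Translating finitely many connecting paths shows that all states above some level lie in one strongly connected component of $\Gamma_+$. We call these states \emph{high}. Since any path can be translated upwards, an entry of $\sum_nL^n$ between two high states dominates every other entry, as well as the entries of $R$ and of each $A_n$.

\begin{lemma}\label{lem:walk}
Let $k=1$ and let $\Gamma$ be strongly connected. Suppose that an entry of $\sum_nL^n$ between two high states converges for $z<\rho$. Then $R(\rho)$ is finite, and the following holds for $0<z\le\rho$, with $\lambda_*=\lambda(\rho)$.
\begin{enumerate}
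\item[(a)] The eigenvalue $\lambda>0$ of $R$ is simple, and all other eigenvalues have smaller modulus. Its left eigenvector $\ell$ is positive and satisfies $\ell J(z,\lambda)=\ell$.
\item[(b)] For $0<u<\lambda$ we have $\sigma(z,u)>1$ and $\spr H(z,u)<1$.
\item[(c)] The function $\log\sigma$ is strictly convex in $\log u$. Moreover $A_u(\rho,\lambda_*)<\infty$ and
\[
x^2\lesssim\sigma(\rho,\lambda_*-x)-1\lesssim x .
\]
\item[(d)] Let $|\omega|=1$, not a root of unity. If $\sigma(\rho,|u|)\le1$, then $I-J(\rho\omega,u)$ is invertible. We have $\spr R(\rho\omega)<\lambda_*$, and for $w$ between these two numbers, $I-L$ at $z=\rho\omega$ is invertible on $(\ell^1_w)^m$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\sigma(z,u)\le1$ and $\ell'$ is the left Perron vector of $J(z,u)$, the iteration for $R$ preserves the inequality $\ell'R\le u\ell'$. So $R(z)$ is finite and $\lambda(z)\le u$. This proves the first claim of (b).

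Let $R(z)$ be finite, as it is for $z<\rho$. It is not nilpotent, so $\lambda>0$. A non-negative left eigenvector $\ell$ satisfies $\ell A(z,\lambda)=\lambda\ell$. By irreducibility $\ell>0$, the matrix $A(z,\lambda)$ is finite, and $\sigma(z,\lambda)=1$. In the same way, an eigenvalue $\mu$ of modulus $\lambda$ gives $J(z,\mu)$ the eigenvalue $1$. Wielandt's theorem, applied to a path from $(1,0)$ to $(1,1)$, shows that $\mu=\lambda$. The eigenspace has dimension one by the Perron--Frobenius theorem for $J$. There is no Jordan block, since $\ell>0$ makes $R^n/\lambda^n$ bounded.

A path from $(1,0)$ to $(1,-1)$ forces $\sigma\to\infty$ as $u\to\infty$. So $\lambda(z)$ increases to a finite limit, at which $\sigma(\rho,\cdot)\le1$ by monotone convergence. Hence $R(\rho)$ is finite, and (a) holds at $\rho$ too.

Let $r$ be the right Perron vector of $J(z,\lambda)$. The numbers $(A_n)_{ij}\lambda^{n-1}r_j/r_i$ define a Markov chain on $\Gamma$, which we start at $(i,0)$. Then $(H(z,u)^Nr)_i/r_i$ is the expectation of $(u/\lambda)^p$, where $-p$ is the level at the $N$-th weak descending ladder time, on the event that this time is finite. For large $N$ the chain reaches a negative level within $N$ steps with positive probability. So the expectation is less than $1$ if $u<\lambda$, which completes (b).

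By Kingman's theorem \cite{King}, the logarithm of the spectral radius of an irreducible matrix is a convex function of the logarithms of its positive entries. Its partial derivatives are positive. Apply this to an irreducible block of a power $J^N$ whose entry $(1,1)$ contains two different powers of $u$. The logarithms of all entries are convex in $\log u$, and for this entry the second derivative is locally bounded below by a positive constant, also as $u\uparrow\lambda_*$. The same then holds for $\log\sigma$. By (b), $\sigma(\rho,\cdot)$ decreases on $(0,\lambda_*)$, and the lower bound in (c) follows. The inequality $\sigma_u\le0$ reads $\ell A_ur\le\sigma\,\ell r$ in terms of the Perron vectors at $u$. This bounds $A_u$ and gives the upper bound.

If $J(\rho\omega,u)$ in (d) had the eigenvalue $1$, Wielandt's theorem applied to a closed path of $\Gamma$ would give $\omega^a=1$ with $a\ge1$. In particular $R(\rho\omega)$ has no eigenvalue of modulus $\lambda_*$. The last claim follows from \eqref{eq:WH} and (b), since $\Delta$ has norm $1/w$.
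\end{proof}

The next lemma is the source of the factor $2/3$.

\begin{lemma}\label{lem:root}
Let $k=1$, let $\Gamma$ be strongly connected, and let the entries of $A$ be very good. Then the entries of $R$ are good.
\end{lemma}

\begin{proof}
An entry whose paths stay at bounded levels belongs to a finite linear system, so Lemma~\ref{lem:zero} applies. Any other entry dominates the entries of $\sum_nL^n$, of $R$ and of each $A_n$. Let such an entry converge for $z<\rho$, so that Lemma~\ref{lem:walk} applies. Property (G1) follows from part (d) and the identity $R=A_0\,[u^0](I-L)^{-1}I$. It remains to show that $R$ has entries in $\K$ and that $e(R)\in\Theta\cup\{\frac32,\infty\}$.

We take the exponents of $A$ at $(\rho,\lambda_*)$. By Lemma~\ref{lem:walk}(c) and (G3), $\beta(A)\in\{\frac32,\infty\}$. Terms $x^{3/2}$ in the entries of $A(\rho,\lambda_*-x)$ have positive coefficients, by convexity. Therefore
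\[
\sigma(\rho,\lambda_*-x)-1\asymp x^\kappa,\qquad
\kappa=\begin{cases}1&\text{if }\sigma_u(\rho,\lambda_*)\ne0,\\ 2\wedge\beta(A)&\text{otherwise.}\end{cases}
\]
In all three cases,
\begin{equation}\label{eq:tail}
\sum_{n>N}\|A_n(\rho)\|\lambda_*^n\lesssim N^{-\kappa},\qquad \|A_{uu}(\rho,\lambda_*-x)\|\lesssim x^{\kappa-2}.
\end{equation}

Put $x_1=\lambda_*-\lambda(z)$, $\delta(u)=\|A(\rho,u)-A(z,u)\|$ and $\delta=\delta(\lambda_*)$. Near $\lambda_*$ we have $\sigma(\rho,u)-\sigma(z,u)\asymp\delta(u)$. At $u=\lambda$ this gives $x_1^\kappa\asymp\delta(\lambda)\le\delta$. By \eqref{eq:tail}, half of $\delta$ comes from the powers $u^n$ with $n\le C\delta^{-1/\kappa}$. For these $nx_1=O(1)$, so $\delta(\lambda)\gtrsim\delta$. We conclude that
\begin{equation}\label{eq:rootexp}
x_1\asymp\delta^{1/\kappa}\asymp\eps^{\vartheta},\qquad\vartheta=\frac{1\wedge\theta(A)}{\kappa}\in\Z[1/6].
\end{equation}

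Next we show that $\lambda\in\K$. By convexity, comparison with the chords to $\lambda\pm x_1$ gives $-\sigma_u(z,\lambda)\asymp x_1^{\kappa-1}$. By \eqref{eq:tail}, the same estimate holds at distance $o(x_1)$ from $\lambda$. Suppose that the Puiseux series of $\lambda$ contains a first power $\gamma\notin\Z[1/6]$. Then $\gamma>\vartheta$. If $\bar\lambda\in\K$ is the sum of the preceding terms, we get
\[
|\sigma(z,\bar\lambda)-1|\asymp\eps^{(\kappa-1)\vartheta+\gamma}.
\]
But $\sigma(z,\bar\lambda)\in\K$ by (G2), a contradiction.

To recover $R$, fix $w<\lambda_*$ larger than the moduli of the other eigenvalues of $R(\rho)$, and put
\[
M_j=\frac1{2\pi i}\oint_{|u|=w}u^j(uI-A)^{-1}\,du .
\]
By \eqref{eq:WH}, $(uI-A)^{-1}(uI-R)=(I-H)^{-1}$ is holomorphic for $|u|\le w$. Hence
\[
\ell R=\lambda\ell,\qquad M_jR=M_{j+1}\quad(0\le j<m).
\]
These linear equations for $R$ have full rank at $z=\rho$. Indeed, if $M_jy=0$ for $j<m$, the same holds for all $j$. Then $(uI-A)^{-1}y$, and with it $(uI-R)^{-1}y$, is holomorphic for $|u|\le w$. So $y$ lies in the eigenspace of $\lambda_*$, and $\ell y=0$ forces $y=0$. Thus $R$ is an analytic function of $\lambda$, of $A(z,\lambda)$ and of $A\in(\ell^1_w)^{m\times m}$. In particular its entries lie in $\K$.

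If $\kappa=1$ and $\beta(A)=\infty$, then $\lambda$ depends analytically on $A$, by the implicit function theorem in a slightly larger disc. So $e(R)\ge\theta(A)$, with equality by domination and Lemma~\ref{lem:int}. In the other cases $\vartheta\in\Theta$, since $\beta(A)=\frac32$ implies $\theta(A)\in\Theta$. Our description of $R$ gives $\|R(\rho)-R(z)\|\lesssim x_1+\delta\lesssim x_1$. The reverse bound holds because $\lambda$ is an analytic function of $R$. Hence $e(R)=\vartheta$.
\end{proof}

We come to the non-linear components, which produce the exponent $3/2$ and the factor $3/4$.

\begin{lemma}\label{lem:nonlin}
Let $F=\Delta\Psi(z,u,F)$ be a non-linear system with very good coefficients and $\Psi(z,0,0)=0$. Suppose that no $F_i$ is a polynomial in $u$, that $\Gamma$ is strongly connected, and that in $\Gamma_+$ every state can be reached from the high states. Then all $\Delta^jF_i$ and all $[u^p]F_i$ are good.
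\end{lemma}

\begin{proof}
Coefficientwise we have $F\ge cLF$, with $1/c$ the degree of $\Psi$. Translating a path from a high state to a state of level $0$, we see that each $\Delta^jF_i$ dominates all components of $F$, and hence all $B_\nu$. By non-linearity, so does some entry of $A$.

A coefficient $[u^p]F_i$ whose state cannot reach a high state belongs to a finite system and is good by Lemma~\ref{lem:zero}. Each remaining coefficient dominates all the others. So, by Lemma~\ref{lem:int}, it is enough to fix $\rho$ such that the coefficients converge for $z<\rho$, to show that $F(\rho,\cdot)$ has a positive radius of convergence $u_c$, and to check (G1)--(G3) for $F$ at all admissible points $(\rho,v)$. With $g(z)=\Psi(z,0,F(z,0))$ the system reads
\begin{equation}\label{eq:pointwise}
F=\big(\Psi(z,u,F)-g(z)\big)/u .
\end{equation}

\smallskip\noindent\emph{Step 1: the range of $v$.}
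We have $F_z=\sum_nL^n\Delta\Psi_z$ and $\Delta\Psi_z\ne0$. So Lemma~\ref{lem:walk} applies. It gives $u_c\ge\lambda_*$ and $F_u(\rho,\lambda_*)<\infty$.

Let $(\rho,v)$ be admissible with $v\ge\lambda_*$, and put $S=\sum_{n\le N}L^n\Delta\Psi_z$. For large $N$, each component of $S$ dominates all the series $\partial_zB_\nu$. By \eqref{eq:WH} we have $(N+1)F_z\ge\sum_nL^nS\ge\sum_nH^nS$. Hence $\spr H(z,v)<1$ for $z<\rho$, and
\begin{equation}\label{eq:lower}
\|F_z(z,v)\|\gtrsim\|(I-H(z,v))^{-1}\|\,\|B_z(z,v)\| .
\end{equation}
As $\lambda(z)<v$, the matrix
\begin{equation}\label{eq:inv}
(I-J(z,v))^{-1}=(I-H(z,v))^{-1}(I-R(z)/v)^{-1}
\end{equation}
is non-negative, so $\sigma(z,v)<1$. Therefore $A(\rho,v)$ and $F(\rho,v)$ are finite. We have shown that the admissible points are those with $v\le u_c$, and that
\begin{equation}\label{eq:sub}
\sigma(\rho,u)\le1\qquad(\lambda_*\le u\le u_c).
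\end{equation}

\smallskip\noindent\emph{Step 2: property (G1).}
Let $\omega$ not be a root of unity. By Lemma~\ref{lem:walk}(d) and the implicit function theorem, $F$ is analytic at $z=\rho\omega$ with values in $(\ell^1_w)^m$, for every $w<\lambda_*$. In particular $g$ is analytic there. For $\lambda_*\le|u|\le v$, the matrix $I-J(\rho\omega,u)$ is invertible by \eqref{eq:sub} and Lemma~\ref{lem:walk}(d). So \eqref{eq:pointwise} continues $F$ to $(\rho\omega,u)$ whenever the $B_\nu$ are analytic there.

\smallskip\noindent\emph{Step 3: the discriminant.}
Suppose that $\sigma(\rho,v)=1$. We apply Lemma~\ref{lem:fold} to \eqref{eq:pointwise} with parameters $\mathbf a=(u,B,g)$. At $z=\rho$ and $u=v-x$ it gives $D\asymp(\sigma-1)^2$ and, up to terms of second order in $x$ and the increments,
\[
D=c_0x+\sum_\nu c_\nu\big(B_\nu(\rho,v)-B_\nu(\rho,v-x)\big),\qquad c_\nu>0,\ c_0\in\R .
\]
If $\beta(B)<1$, then $D\asymp x^{\beta(B)}$. If $\beta(B)=\frac32$, then $D=c'x-c''x^{3/2}+o(x^{3/2})$ with $c''>0$, and $D\ge0$ forces $c'>0$. Consequently,
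\begin{equation}\label{eq:alt}
\text{either}\quad D\asymp x^{1\wedge\beta(B)},\qquad\text{or}\quad\beta(B)=\infty\ \text{ and }\ D=O(x^2).
\end{equation}
In the second case $D$ is analytic in $x$.

\smallskip\noindent\emph{Step 4: the case $u_c>\lambda_*$.}
For $\lambda_*<w<u_c$ we have $\sigma(\rho,w)<1$, by \eqref{eq:sub} and strict convexity. Then $L$ is a contraction of $(\ell^1_w)^m$, with the components weighted by the left Perron vector. So $F$ is an analytic function of the $B_\nu\in\ell^1_w$, and it is regular at all points with $v<u_c$. If $\sigma(\rho,u_c)<1$, then \eqref{eq:pointwise} shows that it is regular at $v=u_c$ as well.

Let $v=u_c$ and $\sigma(\rho,v)=1$. Since $g$ has entries in $\K$, Lemma~\ref{lem:fold} gives (G2). Convexity gives $1-\sigma(\rho,v-x)\gtrsim x$. In the second case of \eqref{eq:alt}, $D$ would therefore have an exact double zero, and $F(\rho,\cdot)$ would be analytic at $u_c$, contrary to Pringsheim's theorem. Hence $\beta(F)=\frac12(1\wedge\beta(B))$.

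By \eqref{eq:lower}, \eqref{eq:inv} and $F_z\le\sum_nJ^n\Delta\Psi_z$, we have $\|F_z\|\asymp\|B_z\|/(1-\sigma)$ at $(z,v)$. By domination, $1-\sigma(z,v)\asymp\|F(\rho,v)-F(z,v)\|$. Integrating gives $\theta(F)=\frac12(1\wedge\theta(B))\in\Theta$.

\smallskip\noindent\emph{Step 5: the case $u_c=\lambda_*$.}
Put $v=\lambda_*$. By Lemma~\ref{lem:walk}(c) we have $x^4\lesssim D\lesssim x^2$. So \eqref{eq:alt} shows that the $B_\nu(\rho,\cdot)$ and $D$ are analytic at $v$. Since $F(\rho,\cdot)$ is singular there, the order of $D$ is odd. Hence it equals three, and $\beta(F)=\frac32$. From now on we regard the $B_\nu$ as elements of $\ell^1_{w'}$ for some $w'>v$.

Take $w<v$ close to $v$ and consider $I-L$ on $(\ell^1_w)^m$ at $z=\rho$. The factor $I-H$ in \eqref{eq:WH} is invertible. The factor $I-R\Delta$ is invertible on the spectral subspace of the smaller eigenvalues of $R$. The scalar operator $1-v\Delta$ is onto, with kernel spanned by $1/(1-u/v)$. Thus $I-L$ is onto, and its kernel is spanned by
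\[
h=\frac{(I-H)^{-1}r'}{1-u/v},\qquad\text{where } Rr'=vr',\ r'\ge0,\ r'\ne0 .
\]
The nearby solutions of the system therefore form an analytic family $\mathcal F(t,B)$ with one scalar parameter $t$, and $\partial_t\mathcal F=h$ at the base point. There $\partial_tg=A_0h(0)=Rr'=vr'$.

Substituting $g(t,B)$ into $D$, the Weierstrass preparation theorem in $u$ gives
\[
D=U\cdot(X^3+pX+q),\qquad X=u_0-u,
\]
where $U>0$ is analytic, and $u_0,p,q$ are analytic in $(t,B)$. Since $\ell r'>0$, we have $\partial_tq\ne0$. So we may use $q$ as a coordinate in place of $t$.

For $z<\rho$, the function $s$ of Lemma~\ref{lem:fold} is analytic in $u$ at $\lambda(z)$, and it vanishes there because $\sigma=1$. So the cubic has a double zero and equals $(X-\tau)^2(X+2\tau)$, where $\tau=u_0-\lambda$. This means
\[
q=2\tau^3,\qquad 3\tau^2+p(2\tau^3,B)=0 .
\]
Hence $\tau$ is an analytic function of $B$ and a square root of $-p(0,B)$. It follows that $\tau$ and the entries of $g$ lie in $\K$, and Lemma~\ref{lem:fold} gives (G2) at $v$.

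Put $b=\eps^{1\wedge\theta(B)}$. Then $\tau=O(b^{1/2})$, and $X=O(b)$ at $u=v$. We use positivity to exclude cancellation in $\tau$. By \eqref{eq:inv},
\[
\|(I-H(z,v))^{-1}\|\gtrsim\frac{v-\lambda}{1-\sigma(z,v)}\asymp\frac{|X-\tau|}{|s|}\gtrsim(|\tau|+b)^{-1/2}.
\]
Together with \eqref{eq:lower} and convexity in $z$, this yields
\[
b\,(|\tau|+b)^{-1/2}\lesssim\|F(\rho,v)-F(z,v)\|\lesssim b+|s|\lesssim b+|\tau|^{3/2}.
\]
Thus $|\tau|\asymp b^{1/2}$, and $\tau>0$ because $D\ge0$. From $s=\pm(X-\tau)\sqrt{U(X+2\tau)}$ we get $|s|\asymp b^{3/4}$ and $|s_u|\asymp b^{1/4}$ at $u=v$. Therefore
\begin{equation}\label{eq:cusp}
\theta(F)=\tfrac34\big(1\wedge\theta(B)\big)\in\Theta,\qquad\theta'(F)=\tfrac14\big(1\wedge\theta(B)\big)\in\Theta .
\end{equation}

Finally, in every smaller disc we have $F=\mathcal F(2\tau^3,B)$, with $\tau^3\asymp b^{3/2}$ and $\partial_q\mathcal F\ne0$. This gives (G2) there. It also shows that the interior exponent of $F$ is at least $\frac32\wedge\theta(B)$, with equality if $\theta(B)=\infty$. If $\theta(B)\le\frac32$, equality follows from domination. This proves (G3).
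\end{proof}

It remains to reduce an arbitrary system to these cases.

\begin{proposition}\label{prop:all}
The solution of a system \eqref{eq:sys} with very good coefficients is very good.
\end{proposition}

\begin{proof}
If $d\ge\max(k,1)$, the sections of $F$ with modulus $d$ and $0\le r<d$ satisfy a system of order $1$ with very good coefficients, and one of order $0$ if $k=0$. We call this \emph{splitting}. It only renames the states of $\Gamma$. A section with a given modulus is a positive combination of sections with any multiple of it, with a power of $u$ substituted for $u$. So it suffices to consider sufficiently divisible moduli. All auxiliary systems below inherit nilpotency, because the paths of $\Gamma$ whose weight does not vanish at $z=0$ have bounded length.

\smallskip\noindent\emph{Step 1: order $0$.}
The series $F(z,0)$ solves a finite system. By the product rule for $\Delta$, the series $\Delta F$ solves a linear system of order $0$ whose coefficients are positive polynomials in $F$, $F(z,0)$ and very good series. Iterating this and splitting, we see that every section and every coefficient of $F$ is a component of a system of order $0$ with very good coefficients. Lemma~\ref{lem:zero} applies.

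\smallskip\noindent\emph{Step 2: systems $G=B+R(z)\Delta G$.}
Treating strongly connected components in turn, we may assume that $R$ is irreducible. If $d$ is a large multiple of its period, then $R^d$ is block diagonal, and its blocks have no zero entry. We have $G=B'+R^d\Delta^dG$ with $B'$ very good. So each section $\tilde G$ with modulus $d$ satisfies $\tilde G=\tilde B'+R^d\Delta\tilde G$. By Lemma~\ref{lem:subst}, $\tilde G$ and $\tilde G(z,0)$ are good.

\smallskip
For a general system we again delete the vanishing unknowns and assume that $A$ is irreducible. We call a path of $\Gamma$ between two states of the same type a \emph{loop}, and its change of level its \emph{drift}.

\smallskip\noindent\emph{Step 3: no loop has positive drift.}
Then there are integers $n_i$ such that $n_i+t\le n_j$ for every edge $(i,p)\to(j,p+t)$. Adding a constant, we can ensure $n_i\ge0$ and $n_j+n_l\ge n_i+k$ for all $i,j,l$. No edge leaves the set of states $(i,p)$ with $p<n_i$, so the corresponding coefficients solve a finite system. Write $F_i=\Pi_i+u^{n_i}G_i$, where $\Pi_i$ collects them. In
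\[
G_i=\Delta^{n_i+k}\Psi_i\big(z,u,(\Pi_j+u^{n_j}G_j)_j\big),
\]
the coefficient of every non-constant monomial in $G$ is divisible by $u^{n_i+k}$. For linear monomials this is the condition on edges, and for the others it is the condition on $n_j+n_l$. So $G$ solves a system of order $0$, and Step 1 applies.

\smallskip
Assume from now on that some loop has positive drift. If there is also a loop of negative drift, let $d_0$ be the greatest common divisor of all drifts. Then $\Gamma$ is the disjoint union of $d_0$ strongly connected graphs. They are translates of each other, and each contains one residue class of levels modulo $d_0$ for every type.

\smallskip\noindent\emph{Step 4: linear systems.}
If no loop has negative drift, $A$ is a polynomial in $u$. After splitting, $R=\sum R^nA_n$ is then a finite system, so $R$ is good. Otherwise, splitting with a large multiple of $d_0$ gives $d_0$ independent systems of order $1$ with strongly connected graphs, and $R$ is good by Lemma~\ref{lem:root}. In both cases Step 2 shows that $H=(I-R\Delta)^{-1}\Delta A$ and $G=(I-R\Delta)^{-1}\Delta\Psi(z,u,0)$ are very good. By \eqref{eq:WH} we have $F=G+HF$, and Step 1 applies.

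\smallskip\noindent\emph{Step 5: non-linear systems.}
Call a state non-zero if its coefficient is. As $F\ge cLF$, a state that reaches a non-zero state in $\Gamma_+$ is non-zero. So either all $F_i$ are polynomials in $u$, and their coefficients solve a finite system, or none is.

In the latter case, some entry of $A$ dominates some $F_j$. So there are loops of negative drift, and the powers of $u$ in $F_j$ are congruent modulo $d_0$. It follows that all non-zero states of sufficiently large level lie in a single component of $\Gamma$, and that all high states of this component are non-zero. Let $\Sigma$ be the set of states reachable from these in $\Gamma_+$. By translation invariance, $\Sigma=\{(i,n_i+d_0p):p\ge0\}$ for some $n_i\ge0$.

A non-zero term in the equation of a state of $\Sigma$ involves only coefficients from $\Sigma$. We may therefore substitute $u^{n_j}G_j(z,u^{d_0})$ for $F_j$ in these equations, where $G_j=\sum_p([u^{n_j+d_0p}]F_j)u^p$. Taking sections gives a non-linear system \eqref{eq:sys} for $G$ with very good coefficients. Its graph is the chosen component, and its states of non-negative level are those of $\Sigma$.

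Split this system with any large modulus, and remove the term $\Psi(z,0,0)$, which $\Delta$ annihilates. Then Lemma~\ref{lem:nonlin} applies, so $G$ is very good. The finitely many non-zero coefficients outside $\Sigma$ solve a finite system with good coefficients. Hence $F$ is very good.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Polynomials with non-negative coefficients are very good, so the $F_i$ are very good by Proposition~\ref{prop:all}. Suppose that $f$ is not a polynomial, and let $\rho$ be its radius of convergence. By Pringsheim's theorem $e(f)<\infty$. If $f(\rho)=\infty$, then $e(f)$ is a negative element of $\Z[1/6]$ by (G2). Otherwise $e(f)\in\Theta\cup\{\frac32\}$ by (G3). By (G1), there is $d$ such that each of the finitely many singularities $\rho\omega$ with $|\omega|=1$ satisfies $\omega^d=1$.

Let $f^{(r)}$ be the part of $f$ with $n\equiv r\bmod d$. Separating all unknowns according to the residue of the power of $z$ shows that $f^{(r)}$ again comes from a positive system. If its radius of convergence is $\rho$, its dominant singularities are the points $\rho\omega$ with $\omega^d=1$, and they are equivalent by symmetry. Singularity analysis \cite[Chapters VI and VII]{FS} then gives $f_n\sim c\,n^{-1-\alpha}\rho^{-n}$ on this class, with $\alpha=e(f^{(r)})\in\mathcal E$.

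If the radius of $f^{(r)}$ is larger, we repeat the argument for $f^{(r)}$. Every finite radius that occurs is the modulus of one of the finitely many singular points of the branches of $f$. So the process stops.
\end{proof}

\section{Systems with prescribed exponents}\label{sec:conv}

In this section we show that $\mathcal E$ cannot be replaced by a smaller set, and then turn to applications.

\begin{theorem}\label{thm:conv}
For every $\alpha\in\mathcal E$ there is a system \eqref{eq:dde} with non-negative integer coefficients such that $F_1(z,0)$ has exponent $\alpha$ at its radius of convergence $\rho$. In particular $[z^n]F_1(z,0)\sim c\,n^{-1-\alpha}\rho^{-n}$ on some residue class.
\end{theorem}

\begin{proof}
The series $M$ of Example~\ref{ex:third} gives $\alpha=\frac32$. For the other values we first allow real algebraic coefficients and work at $\rho=1$. Call a component $T$ of such a system a \emph{$\theta$-series} if $T(1,\cdot)$ converges near $0$, and both $e(T(\cdot,0))$ and the interior exponent equal $\theta$. For example, $u$ is an $\infty$-series. We may rescale $u$ by any positive rational factor.

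\smallskip\noindent\emph{From $\theta$ to $\frac34(1\wedge\theta)$.}
Adding $u$ to $T$, we may assume $[u]T\ge1$. Consider
\[
F=\eta z\,(T+F^2+\Delta F),
\]
which satisfies the hypotheses of Lemma~\ref{lem:nonlin}. For small $\eta$ the coefficients of $F(1,\cdot)$ are finite, by contraction. They are not finite for $\eta>1$, since $f=F(1,0)$ satisfies $f\ge\eta f^2$ and $f\ge\eta^2$. Let $\eta$ be the supremum of the values for which they are finite. Then the coefficients converge for $z<1$.

We cannot be in Step 4 of the proof of Lemma~\ref{lem:nonlin}, since the contraction found there would allow us to increase $\eta$. So we are in Step 5. At $v=u_c$, the series $T(1,\cdot)$ is analytic and $\theta(F)=\frac34(1\wedge\theta)$ by \eqref{eq:cusp}. The discriminant $(\eta-u)^2-4\eta^2u(uT-f)$ has a triple zero at $v$. This means that, at $(1,v)$,
\[
(uT)_{uu}=\frac1{2v^3},\qquad (uT)_u=\frac1{4\eta^2}-\frac1{4v^2}.
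\]
Hence $v$ and $\eta$ are algebraic. By \eqref{eq:substexp}, the solution of $G=zF+vz\,\Delta G$ is a $\frac34(1\wedge\theta)$-series.

\smallskip\noindent\emph{From $\theta\in\Theta$ to $\frac23\theta$.}
Rescale $u$ so that $T(1,\cdot)$ converges beyond $1$, and put
\[
A=z\big(c_0+c_2u^2+\eta T+\eta M(z/12,u/5)\big).
\]
For small rational $\eta>0$ there are positive algebraic $c_0,c_2$ with $A(1,1)=A_u(1,1)=1$. By Example~\ref{ex:third}, and because $\theta\le\frac34$, we have $\beta(A)=\frac32$ and $\theta(A)=\theta$ at $(1,1)$. The root $\lambda$ of $\lambda=A(z,\lambda)$ thus has $\lambda_*=1$ and $\kappa=\frac32$. Its exponent is $\frac23\theta$ by \eqref{eq:rootexp}. The solution of $G=zu+A\,\Delta G$ is
\[
G=z\,\frac{u^2-A\lambda}{u-A},\qquad G(z,0)=z\lambda,
\]
which is a $\frac23\theta$-series.

\smallskip\noindent\emph{All exponents.}
Starting from $u$, these two constructions give a $\theta$-series $T$ for every $\theta\in\Theta$. The solution of $P=z+zTP/T(1,0)$ satisfies $P(z,0)\asymp\eps^{-\theta}$. For $b\ge1$ we have $6^{-b}=(\frac34)^{2b}(\frac23)^{3b}\in\Theta$, and then $zP^a$ gives the exponent $-a/6^b$.

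\smallskip\noindent\emph{Integer coefficients.}
We claim that every positive algebraic number $\xi$ is the value at $z=1$ of a component of a finite positive system with rational coefficients that converges beyond $1$. For rational $r$ near $\xi$, the minimal polynomial of $\xi$ gives an equation $y=\sum_{j\ne1}a_jy^j$ for $y=\xi-r$. Here the $a_j$ are rational and bounded, and $a_0\to0$ as $r\to\xi$. So we can choose $r$ and a rational $s\in(0,r)$ with
\[
|y|<s,\qquad|a_0|<s/2,\qquad\sum_{j\ge2}j|a_j|s^{j-1}<\tfrac12 .
\]
Write $\sum a_j(y_+-y_-)^j=Q_+-Q_-$ by separating the monomials according to their signs. Add the same positive rational constant to $Q_+$ and $Q_-$ so that $Q_++Q_-=s$ when $y_++y_-=s$. By contraction, the solution of $y_\pm=zQ_\pm$ converges beyond $1$, and at $z=1$ it satisfies $y_++y_-=s$ and $y_+-y_-=y$. Thus $\xi=r-s+2y_+(1)$, which proves the claim.

Replace each irrational coefficient in our constructions by such a series. The equations at $z=1$ do not change, and the new series are analytic there. So the above computations give the same exponents. Finally, replacing $z$ by a suitable integer multiple clears the denominators. The last assertion follows from the proof of Theorem~\ref{thm:main}.
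\end{proof}

Theorem~\ref{thm:main} gives a test for the existence of a subtraction-free recursive decomposition with one catalytic parameter. It does for such decompositions what \cite{BD15} does for context-free grammars.

\begin{corollary}
None of the following generating functions is of the form $[u^p]F_i(z,u)$ or $F_i(z,v)$ for a positive system \eqref{eq:dde}, even with real coefficients:
\begin{enumerate}
\item excursions of Gessel's walk in the quarter plane;
\item planar triangulations weighted by the critical Ising model;
\item planar maps with weight $9/5$ per $2$-connected block.
\end{enumerate}
\end{corollary}

\begin{proof}
The number of Gessel excursions of length $2n$ is $16^n(5/6)_n(1/2)_n/((5/3)_n(2)_n)$ by \cite{KKZ}, so the polynomial factor is $n^{-7/3}$. It is also $n^{-7/3}$ in the second case \cite{AMS}, and it is $n^{-5/3}$ in the third \cite{FlS}. Neither $\frac43$ nor $\frac23$ belongs to $\mathcal E$.
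\end{proof}

\section{Conclusions}

The critical exponents of positive systems of discrete differential equations form the set $\mathcal E$. Each strongly connected component either passes on the singularities it receives, or creates a pole, a square root, a cusp, or a kernel root that meets an earlier singularity. Convexity of the Perron eigenvalue rules out every higher degeneracy. For a component with polynomial coefficients, Lemma~\ref{lem:nonlin} also gives an analytic explanation of the exponent $3/2$ of \cite{CC}.

By Proposition~\ref{prop:all}, the classification remains valid if a series $F_j(z,0)$ from one component is used as a coefficient in a later one. It does not cover systems in which $F_j(z,0)$ enters, with a positive sign, the equations on which $F_j$ itself depends. The block decomposition of maps is of this kind and has exponent $2/3$. We expect that such feedback adds exactly the exponents $(2/3)^b$, $b\ge1$, but we have not proved this.

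A second open problem is to classify the limit laws of an additional parameter. Such a parameter can move the singularities of different components apart, so that the smooth transition behind the central limit theorem of \cite{DH26} need not hold. The local descriptions in Lemmas~\ref{lem:root} and~\ref{lem:nonlin} seem a natural starting point.

\end{document}
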